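\documentclass[12pt]{amsart}

\usepackage{enumitem}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Collinear points in fractal percolation]{A short proof of the threshold for collinear points in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Shmerkin and Suomala on the threshold for $k$ collinear points in planar fractal percolation, including the critical parameter. Their correlation analysis is replaced by one inequality between geometric means. The same method simplifies and sharpens their results in dimension $1$, where the largest linear slice turns out to have gauge $1/\log(1/r)$.
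\end{abstract}

\maketitle

\section{Introduction}

Let $\DD_n$ be the family of the $4^n$ closed dyadic squares of side $2^{-n}$ in $[0,1]^2$, which we call the squares of level $n$. Given $p\in(0,1)$, declare each square of positive level \emph{open} with probability $p$ and \emph{closed} otherwise, independently. A square is \emph{retained} if it and all its ancestors of positive level are open. Writing $A_n$ for the union of the retained squares of level $n$, dyadic fractal percolation is the random compact set
\[
A=\bigcap_{n\ge1}A_n\,.
\]
This set is non-empty with positive probability exactly when $p>\tfrac14$, and its Hausdorff dimension is then $2+\log_2p$ almost surely on $A\neq\varnothing$. See \cite{LP} for background, \cite{KT} for a survey, \cite{SS20} for point configurations in $A$, and \cite{GGJ} for intersections with directed paths.

Shmerkin and Suomala asked how many points of $A$ a single line can contain. For $p<\tfrac12$ they found the complete answer \cite[Theorem 1.1]{SS25}, and our main purpose is to give a simpler proof of it.

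\begin{theorem}[Shmerkin--Suomala]\label{thm:main}
Let $k\ge3$ be an integer.
\begin{enumerate}[label=\textbf{(\Alph*)},font=\upshape]
\item\label{A} For $p\le2^{-(k+2)/k}$, almost surely every line contains fewer than $k$ points of $A$.
\item\label{B} For $p>2^{-(k+2)/k}$, almost surely on $A\neq\varnothing$, some line contains at least $k$ points of $A$.
\end{enumerate}
\end{theorem}

Most of the work in \cite{SS25} goes into Claim \ref{B}. There, the collinear $k$-tuples of squares are counted from above and from below, pairs of tuples are sorted into classes according to three parameters, each class is counted, and a triple sum is estimated under an auxiliary upper bound on $p$. We also use a second moment, but we count nothing. We choose $k$ random points on a random line and compare them with an independent copy. An inequality between geometric means then bounds the second moment in terms of $\int_0^1\!\int_0^1|s-t|^{-\theta}\,ds\,dt$, where $\theta=\frac{k}{k+2}\log_2(1/p)$. The threshold is the condition $\theta<1$.

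\begin{remark}
The passage from a random configuration to a retained one (Lemma \ref{lem:second}) is the method of exponential intersection tails. It appears in Cox and Durrett \cite{CD}, who attribute it to Kesten, and we follow the form in Benjamini, Pemantle and Peres \cite[\S2]{BPP}. For a single random point it is the usual energy criterion for hitting a set by fractal percolation; see \cite{Pe}. For Claim \ref{A} we keep the strategy of \cite{SS25}, which goes back to \cite[Proposition 5.13]{SS20}, but the FKG inequality is no longer needed. The proof of Theorem \ref{thm:main} given here relies on none of the results of these papers.
\end{remark}

The method also applies at $p=\tfrac12$. In \cite[Theorem 1.3]{SS25}, Claim \ref{C} below is proved with $n^3$ in place of $n^2$, and Claim \ref{D} with the larger gauge $\log\log(1/r)/\log(1/r)$. The following statement therefore contains that theorem, and Claim \ref{E} shows that the new gauge is the correct one. Generalised Hausdorff measures are recalled in \S\ref{subsec:ghm}.

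\begin{theorem}\label{thm:half}
Let $p=\tfrac12$ and $\psi(r)=1/\log_2(1/r)$. Below, $\ell$ ranges over lines.
\begin{enumerate}[label=\textbf{(\Alph*)},start=3,font=\upshape]
\item\label{C} Almost surely, $\sup_{n\ge1,\,\ell}\,n^{-2}\,|\{Q\in\DD_n:\ell\cap Q\cap A_n\neq\varnothing\}|<\infty$.
\item\label{D} Almost surely on $A\neq\varnothing$, $\HH^\psi(A\cap\ell)>0$ for some horizontal line $\ell$.
\item\label{E} Almost surely, $\sup_\ell\HH^\psi(A\cap\ell)<\infty$.
\end{enumerate}
\end{theorem}

Only the additional Claim \ref{E} uses an outside result on percolation, namely a theorem of Lyons \cite{Ly}.

\section{Preliminaries}

\subsection{Notation}

We write $|S|$ for the cardinality of $S$, and $\BB_n$ for the sigma-algebra generated by the states of the squares of level at most $n$. The symbols $\PP,\EE$ refer to the percolation, and $\bP,\bE$ to auxiliary random choices.

A \emph{tree} is a family of squares of positive level which contains all the ancestors of positive level of its members. If $T$ is a tree, $T_n$ consists of its members of level at most $n$. A tree is \emph{retained} if all its members are. For a finite tree $U$, this has probability $p^{|U|}$.

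For $Q,Q'\in\DD_n$, let $S(Q,Q')$ be the family of squares in $\DD_n$ that meet the convex hull of $Q\cup Q'$. These squares lie in a strip of width $6\cdot2^{-n}$ around a line through the centres of $Q$ and $Q'$. Comparing areas, we see that
\begin{equation}\label{eq:strip}
\text{a square of level $j\le n$ contains at most $9\cdot2^{n-j}$ members of $S(Q,Q')$.}
\end{equation}

\subsection{Generalised Hausdorff measures}\label{subsec:ghm}

These occur only in Theorem \ref{thm:half}. With $\psi(0)=0$, the measure $\HH^\psi(X)$ is the limit as $\delta\downarrow0$ of the infimum of $\sum_i\psi(\diam E_i)$ over all countable covers of $X$ by sets $E_i$ of diameter at most $\delta$. Since $\psi(cr)/\psi(r)\to1$ as $r\to0$ for every $c>0$, it is invariant under homotheties.

\subsection{Extinction and the zero-one law}

The next two lemmas are standard facts about branching processes; compare \cite[Chapter 5]{LP}.

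\begin{lemma}\label{lem:extinction}
For $n\ge m$, let $Y_n$ be a $\BB_n$-measurable non-negative integer, and suppose that $\PP(Y_{n+1}=0\mid\BB_n)\ge(1-p)^{4Y_n}$. Then almost surely, either $Y_n=0$ for all large $n$, or $Y_n\to\infty$.
\end{lemma}

\begin{proof}
By the hypothesis, the value $0$ is absorbing. Hence for every $M$,
\[
1\ge\sum_n\PP(Y_n>0,\ Y_{n+1}=0)\ge(1-p)^{4M}\sum_n\PP(0<Y_n\le M)\,.
\]
By the Borel--Cantelli lemma, almost surely $0<Y_n\le M$ only finitely often.
\end{proof}

\begin{lemma}\label{lem:01}
Let $\mathcal{G}$ be an event of positive probability. Almost surely on $A\neq\varnothing$, there is a retained square inside which the rescaled process satisfies $\mathcal{G}$.
\end{lemma}

\begin{proof}
Let $N_n$ be the number of retained squares of level $n$. Given $\BB_n$, the processes inside them are independent copies of the original one. So the probability that $A\neq\varnothing$ and no square is as required is at most $\EE\bigl(\mathbf{1}[N_n>0](1-\PP(\mathcal{G}))^{N_n}\bigr)$. This tends to $0$ by Lemma \ref{lem:extinction}, applied to $N_n$, and bounded convergence.
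\end{proof}

It is therefore enough to prove Claims \ref{B} and \ref{D} with positive probability.

\subsection{The second moment method}

For a random tree $T$, call $U$ a \emph{possible value} of $T_n$ if $\bP(T_n=U)>0$.

\begin{lemma}\label{lem:second}
Let $T,T'$ be independent random trees with the same law, and suppose that $M=\bE\bigl(p^{-|T\cap T'|}\bigr)<\infty$. Then with probability at least $1/M$, for every $n$ some possible value of $T_n$ is retained.
\end{lemma}

\begin{proof}
Let $Z_n=\sum_U\bP(T_n=U)\,p^{-|U|}\,\mathbf{1}[U\text{ is retained}]$. Two finite trees $U,U'$ are both retained with probability $p^{|U|+|U'|-|U\cap U'|}$, so
\[
\EE(Z_n)=1\qquad\text{and}\qquad\EE(Z_n^2)=\bE\bigl(p^{-|T_n\cap T_n'|}\bigr)\le M\,.
\]
By the Cauchy--Schwarz inequality, $\PP(Z_n>0)\ge1/M$. The events $Z_n>0$ decrease with $n$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

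\subsection{The case $p\le2^{-(k+2)/k}$}

Fix $m\ge1$. For $n\ge m$, let $Y_n$ count the tuples $(Q_1,\ldots,Q_k)$ of retained squares of level $n$ that lie in $k$ distinct squares of level $m$ and satisfy $Q_2,\ldots,Q_{k-1}\in S(Q_1,Q_k)$. By \eqref{eq:strip} with $j=0$,
\begin{equation}\label{eq:first}
\EE(Y_n)\le16^n(9\cdot2^n)^{k-2}p^{k(n-m)}\le9^{k-2}p^{-km}\,.
\end{equation}
The parents of a tuple counted by $Y_{n+1}$ form a tuple counted by $Y_n$. Thus $Y_{n+1}=0$ if, for every tuple counted by $Y_n$, the four children of $Q_1$ are closed, and so Lemma \ref{lem:extinction} applies. Fatou's lemma and \eqref{eq:first} rule out $Y_n\to\infty$. Hence almost surely, for every $m$, we have $Y_n=0$ for all large $n$.

Suppose now that distinct points $z_1,\ldots,z_k\in A$ lie on a line in this order. Take $m$ so large that no square of level $m$ contains two of them. Choosing retained squares $Q_i\ni z_i$ shows that $Y_n\ge1$ for all $n\ge m$, which has probability zero. This proves Claim \ref{A}.\qed

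\subsection{The case $p>2^{-(k+2)/k}$}

Write $p=2^{-\theta(k+2)/k}$, so that $0<\theta<1$. Fix an integer $m$ and non-degenerate closed intervals $I_1,\ldots,I_k\subset[0,1]$ whose mutual distances exceed $2^{-m}$. Choose $a,b\in[0,\tfrac12]$ and $x_i\in I_i$ uniformly and independently, and put
\[
y_i=a+bx_i\,,\qquad z_i=(x_i,y_i)\,,\qquad i=1,\ldots,k\,.
\]
Almost surely, each $z_i$ lies in exactly one square of each level. Let $T$ be the tree formed by these squares. We use primes for an independent copy, and set $d_i=\|z_i-z_i'\|_\infty\le1$.

A square of level greater than $m$ can contain both $z_i$ and $z_j'$ only if $i=j$, and its level is then at most $\log_2(1/d_i)$. Therefore $|T\cap T'|\le km+\sum_i\log_2(1/d_i)$, that is,
\begin{equation}\label{eq:overlap}
p^{-|T\cap T'|}\le p^{-km}(d_1\cdots d_k)^{-\theta(k+2)/k}\,.
\end{equation}
Let $d_i,d_j$ be the two smallest of the $k$ distances. Their geometric mean is at most the geometric mean of all $k$, so
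\[
(d_1\cdots d_k)^{(k+2)/k}\ge d_id_j\cdot d_1\cdots d_k\ge|y_i-y_i'|\,|y_j-y_j'|\prod_{l=1}^k|x_l-x_l'|\,.
\]
Inserting this in \eqref{eq:overlap} and summing over all pairs, we get
\begin{equation}\label{eq:key}
p^{-|T\cap T'|}\le p^{-km}\sum_{i<j}\Bigl(|y_i-y_i'|\,|y_j-y_j'|\prod_{l=1}^k|x_l-x_l'|\Bigr)^{-\theta}\,.
\end{equation}
For each fixed pair $i<j$, the vector $(x_1,\ldots,x_k,y_i,y_j)$ has a bounded density on $[0,1]^{k+2}$. Indeed, given $x_1,\ldots,x_k$, the linear map $(a,b)\mapsto(y_i,y_j)$ has determinant of modulus $|x_i-x_j|>2^{-m}$. The expectation of each term in \eqref{eq:key} is thus at most a constant times
\[
\Bigl(\int_0^1\!\!\int_0^1|s-t|^{-\theta}\,ds\,dt\Bigr)^{k+2}<\infty\,.
\]

By Lemma \ref{lem:second}, with positive probability every $A_n$ contains a collinear $k$-tuple whose $i$th point lies in $I_i\times[0,1]$ for each $i$. The sets of such tuples are compact and decrease with $n$, so they have a common element. It consists of $k$ distinct collinear points of $A$. Claim \ref{B} now follows from Lemma \ref{lem:01}.\qed

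\section{Proof of Theorem \ref{thm:half}}

In this section $p=\tfrac12$.

\subsection{Proof of Claim \ref{C}}\label{subsec:C}

We bound a high moment by adding one square at a time, as in the tree-graph inequalities of Aizenman and Newman \cite{AN}. Fix $Q,Q'\in\DD_n$, and let $W$ be the number of retained squares in $S(Q,Q')$. For any tree $U$ with no member of level greater than $n$,
\begin{equation}\label{eq:cond}
\EE(W\mid U\text{ is retained})\le9(1+|U|)\,.
\end{equation}
To see this, assign each $R\in S(Q,Q')$ to the smallest square $D\in U\cup\DD_0$ containing it. If $D$ has level $j$, then $R$ is retained with conditional probability $2^{j-n}$, and by \eqref{eq:strip} at most $9\cdot2^{n-j}$ squares are assigned to $D$.

Any $r<n$ squares of level $n$ generate a tree $U$ with $1+|U|\le1+rn\le n^2$. Expanding $W^r$ as a sum over $r$-tuples of squares and using \eqref{eq:cond} gives $\EE(W^{r+1})\le9n^2\,\EE(W^r)$. Hence $\EE(W^n)\le(9n^2)^n$, and Markov's inequality yields
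\[
\PP(W>288n^2)\le32^{-n}\,.
\]
There are $16^n$ pairs $Q,Q'$. By the Borel--Cantelli lemma, almost surely $W\le288n^2$ for all large $n$ and all pairs.

Given a line $\ell$ that meets $[0,1]^2$, let $Q,Q'$ contain the endpoints of $\ell\cap[0,1]^2$. Every square counted in Claim \ref{C} meets a retained member of $S(Q,Q')$, so there are at most $9W$ of them.\qed

\subsection{Proof of Claim \ref{D}}

As in \cite{SS25}, we look for a Cantor set whose pieces split in two along a sparse sequence of scales. The new point is to choose the levels of the splittings at random.

Put $n_j=2^{j+4}$. Let $P_0$ consist of one infinite sequence of fair random bits. Given $P_j$, each $x\in P_j$ independently produces a sequence $\tilde x$ as follows. Choose $t$ uniformly among the $n_j$ integers in $(n_j,n_{j+1}]$, copy the first $t-1$ bits of $x$, flip bit $t$, and continue with fresh fair bits. Let $P_{j+1}$ consist of the members of $P_j$ and the new sequences, and let $V$ be the set of non-empty finite prefixes of members of $\bigcup_jP_j$. By construction,
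\begin{equation}\label{eq:branch}
\begin{gathered}
\text{$V$ has one word of length $n_0$, and each of its words of length $n_j$}\\
\text{has exactly two extensions of length $n_{j+1}$ in $V$.}
\end{gathered}
\end{equation}
Write $V_n$ for the words of $V$ of length at most $n$. Fix $J\ge0$ and a possible value $U$ of $V_{n_J}$. We claim that
\begin{equation}\label{eq:goal}
\bE\bigl(2^{|V\cap U|}\bigr)\le2^{n_J/4}\,.
\end{equation}

For a non-empty word $u$, let $U(u)$ be the set of words in $U$ that begin with $u$. Continue $u$ with fair bits, and let $L$ be the number of prefixes of the resulting sequence that lie in $U(u)$. We have $2^L=1+\sum_{i=0}^{L-1}2^i$, and a word that is $i$ bits longer than $u$ and begins with $u$ is a prefix with probability $2^{-i}$. Since $U$ contains the non-empty prefixes of its words, it follows that
\begin{equation}\label{eq:ray}
\bE(2^L)=1+|U(u)|\,.
\end{equation}
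Also, by \eqref{eq:branch}, the number of proper extensions in $U$ of a word of length $n_j$, $j\le J$, is at most
\begin{equation}\label{eq:size}
\sum_{i=j}^{J-1}2^{i-j+1}n_i\le n_j(4^{J-j}-1)\,.
\end{equation}

In particular $|U|\le16\cdot4^J$. By \eqref{eq:ray}, the number $L_0$ of prefixes of the initial sequence in $U$ satisfies $\bE(2^{L_0})=1+|U|/2\le16\cdot4^J$. For $x\in P_j$, let $L(x)$ count the prefixes of $\tilde x$ of length at least $t$ that lie in $U$. Then
\[
|V\cap U|=L_0+\sum_{j<J}\sum_{x\in P_j}L(x)\,.
\]
Condition on the construction up to $P_j$, where $j<J$. The $2^j$ variables $L(x)$, $x\in P_j$, are then independent. For a given $x$, let $u_t$ be the first $t$ bits of $x$ with the last one flipped. The sets $U(u_t)$, $n_j<t\le n_{j+1}$, are disjoint, and they consist of proper extensions of a single word of length $n_j$. By \eqref{eq:ray} and \eqref{eq:size}, the conditional expectation of $2^{L(x)}$ is
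\[
1+\frac1{n_j}\sum_t|U(u_t)|\le4^{J-j}\,.
\]
Since $\sum_{j<J}(J-j)2^j=2^{J+1}-J-2$, multiplying these bounds gives
\[
\bE\bigl(2^{|V\cap U|}\bigr)\le16\cdot4^J\prod_{j<J}4^{(J-j)2^j}=4^{2^{J+1}}=2^{n_J/4}\,,
\]
which is \eqref{eq:goal}.

Let $I_v$ be the closed dyadic interval coded by the word $v$. Take a further independent sequence $y$ of fair bits, and let $T$ be the tree of all squares $I_v\times I_w$, where $v\in V$ and $w$ is the prefix of $y$ of the same length. Primes again denote an independent copy. The sequences $y$ and $y'$ first differ at bit $n+1$ with probability $2^{-n-1}$, so
\[
\bE\bigl(2^{|T\cap T'|}\bigr)=\sum_{n\ge0}2^{-n-1}\,\bE\bigl(2^{|V_n\cap V_n'|}\bigr)\,.
\]
For $n\ge16$, apply \eqref{eq:goal} with $n\le n_J<2n$ and $U=V'_{n_J}$. This bounds the last expectation by $2^{n/2}$, so the series converges.

By Lemma \ref{lem:second} and K\H{o}nig's lemma, with positive probability there is a retained tree $T^*$ such that each $T^*_n$ is a possible value of $T_n$. Then $A$ contains a horizontal copy of a set
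\[
C=\bigcap_{j\ge0}\bigcup\{I_v:v\in V^*\text{ has length }n_j\}\,,
\]
where $V^*$ satisfies \eqref{eq:branch}. Giving mass $2^{-j}$ to each word of $V^*$ of length $n_j$ defines a non-atomic probability measure $\mu$ on $C$. If $2^{-n_{j+1}}\le\diam E<2^{-n_j}$, then $E$ meets at most two dyadic intervals of length $2^{-n_j}$, and
\[
\mu(E)\le2^{1-j}=64/n_{j+1}\le64\,\psi(\diam E)\,.
\]
Summing over any fine cover gives $\HH^\psi(C)\ge1/64$. Lemma \ref{lem:01} completes the proof.\qed

\subsection{Proof of Claim \ref{E}}

We use the following theorem of Lyons \cite{Ly}. Keep each edge of a finite rooted tree independently with probability $\tfrac12$. Then the root is connected to depth $n$ with probability at most $2/(1+\mathcal{R})$. Here $\mathcal{R}$ is the effective resistance between the root and depth $n$ when the edges between depths $i-1$ and $i$ have resistance $2^{i-1}$. If there are at most $9\cdot2^i$ vertices at each depth $i$, then shorting each depth gives $\mathcal{R}\ge n/18$, so the probability is at most $36/n$.

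Fix $Q,Q'\in\DD_{2n}$, with ancestors $\hat Q,\hat Q'\in\DD_n$. Call $R\in S(\hat Q,\hat Q')$ \emph{good} if it contains a nested chain of open squares of levels $n+1,\ldots,2n$ whose last member is in $S(Q,Q')$. By \eqref{eq:strip}, applied to the ancestors of $Q,Q'$ of level $n+i$, at most $9\cdot2^i$ squares of that level in $R$ can belong to such a chain. Thus $R$ is good with probability at most $36/n$. These events are independent of each other and of $\BB_n$.

Let $G$ be the number of good retained squares. Given that $r<n$ specified squares are good and retained, \eqref{eq:cond} shows that $G$ has expectation at most $r+(36/n)\cdot9n^2\le325n$. As in \S\ref{subsec:C}, we get $\EE(G^n)\le(325n)^n$. There are $256^n$ pairs $Q,Q'$, so almost surely $G\le512\cdot325\,n$ for all large $n$ and all pairs.

If $Q,Q'$ contain the endpoints of $\ell\cap[0,1]^2$, then the good retained squares cover $A\cap\ell$. Each of them satisfies $\psi(\diam R)=1/(n-\tfrac12)$. Letting $n\to\infty$ gives $\HH^\psi(A\cap\ell)\le512\cdot325$ for every line $\ell$.\qed

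\end{document}
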